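\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,bottom=30mm,left=27mm,right=27mm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Map}{\operatorname{Map}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{The topological dimension of continuous Kakeya sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a unit segment in $\RR^d$ is selected in every direction, and that the segment depends continuously on the direction. Must the union of the segments have topological dimension $d$? If not, how small can its dimension be?

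We show that the least possible dimension is exactly $\lceil (d+2)/2\rceil$, for every $d\geq 2$. So the topological form of the Kakeya conjecture fails by almost a factor of two in high dimensions, and the correct exponent is the one in Wolff's bound for Hausdorff dimension. The upper bound comes from a general theorem on straightening families of curves, which also gives a necessary and sufficient condition for an open convex set to contain an extremal example.
\end{abstract}

\section{Introduction}

A \emph{Kakeya set} is a compact subset of $\RR^d$ with a unit segment in every direction. Besicovitch \cite{besicovitch} showed that such a set can have measure zero, and the Kakeya conjecture predicts that its Hausdorff dimension is nevertheless $d$. Wolff \cite{wolff} proved the lower bound $(d+2)/2$. His bound was improved for $d\geq 5$ by Katz and Tao \cite{katztao}, the conjecture was proved for $d=3$ by Wang and Zahl \cite{wangzahl}, and a proof for $d=4$ has recently been announced \cite{openai}.

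Kakeya's original problem was about a needle that moves, and there are two natural ways of bringing continuity into the definition. We can ask that a segment be able to travel through all directions inside the set. Or we can ask for more: that one segment in each direction can be selected as a continuous function of the direction. Answering questions of Croft, Janzer \cite{janzer} proved that every convex Kakeya set has the first property, and found one in $\RR^3$ without the second. J\"arvenp\"a\"a, J\"arvenp\"a\"a, Keleti and M\'ath\'e \cite{jjkm} showed that the first property is compatible with measure zero when $d\geq 3$, and the second with arbitrarily small measure.

Several results suggest that the second property should force a set to be large. A continuous selection of whole lines covers the complement of a bounded set \cite{jjkm}; see Murphy and Pakianathan \cite{murphy} for related theorems. For segments, Fu and Gan \cite{fugan} proved that the union has positive measure if the selection is H\"older continuous with exponent greater than $1-1/(d-1)^2$. The natural tool in such problems is the degree of a map, which detects interior points. A subset of $\RR^d$ has interior points exactly when its topological dimension is $d$, so we are led to the following version of the Kakeya problem.

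\begin{question}\label{q_main}
What is the least topological dimension of a subset of $\RR^d$ in which a unit segment can be selected continuously in all directions?
\end{question}

Without continuity the answer would be $1$, by a theorem of Balka, Buczolich and Elekes \cite{bbe}. So Question~\ref{q_main} measures how much stronger continuous selection is than the Kakeya property alone.

Let us fix some notation. Throughout, $\dim$ denotes topological (covering) dimension, and all maps are continuous. Let $\PP$ be the projective space of lines through the origin of $\RR^d$, and for $v\in\PP$ put $S_v=\{w\in v:|w|\leq 1/2\}$. A \emph{continuous Kakeya set} is a set of the form
$$K(\psi)=\bigcup_{v\in\PP}\big(\psi(v)+S_v\big),$$
where $\psi:\PP\to\RR^d$ is a map. Our main result answers Question~\ref{q_main} in every dimension.

\begin{theorem}\label{t_main}
For every $d\geq 2$, the least topological dimension of a continuous Kakeya set in $\RR^d$ is $\lceil (d+2)/2\rceil$.
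\end{theorem}

The lower bound needs only an open set of directions. In particular, the answer is the same if segments are parametrized by $\Sph^{d-1}$ or by the rotation group instead of $\PP$.

\begin{theorem}\label{t_lower}
Let $d\geq 2$, let $\Omega\subseteq\Sph^{d-1}$ be open and non-empty, and let $\psi:\Omega\to\RR^d$ be a map. If $K\subseteq\RR^d$ contains $\psi(u)+tu$ for all $u\in\Omega$ and $t\in[0,1]$, then $\dim K\geq (d+2)/2$.
\end{theorem}

For Hausdorff dimension the bound $(d+2)/2$ is far from the end of the story, and one might expect to improve on Theorem~\ref{t_lower} as well. The reason this is impossible is that, from dimension $(d+2)/2$ onwards, straight segments are as flexible as arbitrary curves. To make this precise, let $E=\{(v,w):v\in\PP,\ w\in S_v\}$, and for a map $\xi:E\to\RR^d$ write
$$K(\xi)=\{\xi(v,w)+w:(v,w)\in E\},\qquad H_v(\xi)=\operatorname{conv}\{\xi(v,w):w\in S_v\}.$$
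Each point of $S_v$ now has its own translation, so $K(\xi)$ is the union of an arbitrary continuous family of curves. We recover $K(\psi)$ when $\xi$ does not depend on $w$.

\begin{theorem}\label{t_straighten}
Let $q\geq (d+2)/2$ be an integer, and let $\xi:E\to\RR^d$ be a map with $\dim K(\xi)\leq q$. Then for every $\epsilon>0$ there is a map $\psi:\PP\to\RR^d$ such that $\dim K(\psi)\leq q$ and $\dist(\psi(v),H_v(\xi))<\epsilon$ for all $v$.
\end{theorem}

Taking $\xi(v,w)=-w$, for which $K(\xi)$ is a single point, gives the upper bound in Theorem~\ref{t_main}. Theorem~\ref{t_straighten} also tells us when the construction can be carried out inside a given convex set $C$. As in \cite{janzer}, the relevant objects are the sets of possible positions $I_v=\{p:p+S_v\subseteq C\}$.

\begin{corollary}\label{c_convex}
Let $q\geq (d+2)/2$ be an integer. An open convex set $C\subseteq\RR^d$ contains a continuous Kakeya set of dimension at most $q$ if and only if there is a map $\xi:E\to\RR^d$ with $\dim K(\xi)\leq q$ and $\xi(v,w)\in I_v$ for all $(v,w)$.

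In particular, every ball of radius greater than $1$ contains a continuous Kakeya set of dimension $\lceil (d+2)/2\rceil$. In a ball of radius less than $1$, every continuous Kakeya set has dimension $d$.
\end{corollary}

We complement these results with two simpler ones. The first shows that the weaker way of imposing continuity costs very little. Thus containing, moving and selecting a segment in all directions require dimension $1$, $2$ and $\lceil (d+2)/2\rceil$, respectively.

\begin{proposition}\label{p_moving}
For every $d\geq 2$, the least dimension of the set swept out by a unit segment which moves continuously through all directions in $\RR^d$ is $2$.
\end{proposition}

The second shows that low-dimensional examples have to be rough. Its case $k=d-1$ lowers the exponent in the theorem of Fu and Gan from $1-1/(d-1)^2$ to $1-1/(d-1)$.

\begin{proposition}\label{p_holder}
In the setting of Theorem~\ref{t_lower}, let $1\leq k\leq d-1$, and suppose that $\psi$ is H\"older continuous with exponent $\alpha>1-1/k$. Then $\dim K\geq k+1$.
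\end{proposition}

Section~\ref{s_lower} contains the proof of Theorem~\ref{t_lower}, and Section~\ref{s_upper} those of Theorem~\ref{t_straighten} and Corollary~\ref{c_convex}. The two propositions are proved in Section~\ref{s_other}, and Section~\ref{s_final} lists some open problems.

The number $(d+2)/2$ arises differently in the two halves of the proof. Since two points determine a line, $K\times K$ contains a cube of dimension $d+1$. This is the familiar two-slice argument, and it gives $\dim K\geq (d+1)/2$; the work lies in excluding equality. For the upper bound we must steer a $(d-1)$-parameter family of segments around obstacles of codimension $q$. Such obstacles can be dealt with independently of each other when $d-1\leq 2q-3$, that is, when $q\geq(d+2)/2$.

We use standard facts about dimension from \cite{hw}. In particular, dimension is monotone, $\dim(X\times Y)\leq\dim X+\dim Y$, and a compact metric space has dimension at most $q$ if it admits maps to $q$-dimensional polyhedra with arbitrarily small fibres.

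\section{The lower bound}\label{s_lower}

We begin with a lemma about cubes of the largest possible dimension in a product. For earlier work on embeddings into products of one-dimensional spaces, see \cite{dlr,kks}.

\begin{lemma}\label{l_product}
Let $X,Y$ be compact metric spaces of dimension at most $q$, and let $M\subseteq X\times Y$ be homeomorphic to $[0,1]^{2q}$. Then there are open sets $V\subseteq X$ and $W\subseteq Y$ such that $M\cap(V\times W)=A\times A'$ for some non-empty sets $A,A'$.
\end{lemma}

\begin{proof}
We use \v{C}ech cohomology with compact supports and coefficients in the field $\ZZ_2$; see \cite[Chapter II]{bredon}. Let $V\subseteq X$ and $W\subseteq Y$ be open sets such that $V\times W$ misses the boundary $\partial M$ of the cube. Then $M\cap(V\times W)$ is closed in $V\times W$, and it is a $2q$-manifold without boundary. Define a bilinear form
$$\beta_{V,W}:H^q_c(V)\times H^q_c(W)\to\ZZ_2$$
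by restricting the cross product $a\times b$ to this manifold and evaluating on its fundamental class. These forms are compatible with the extension maps $H^q_c(V')\to H^q_c(V)$ and $H^q_c(W')\to H^q_c(W)$ for open $V'\subseteq V$ and $W'\subseteq W$.

Cohomology vanishes above the dimension. So the K\"unneth formula gives $H^{2q}_c(V\times W)=H^q_c(V)\otimes H^q_c(W)$, and the exact sequence of a closed subset shows that the restriction map to $H^{2q}_c(M\cap(V\times W))$ is onto. Hence
\begin{equation}\label{e_support}
\beta_{V,W}\neq 0\quad\text{if and only if}\quad M\cap(V\times W)\neq\emptyset.
\end{equation}

Take a point of $M\setminus\partial M$, an open neighbourhood $V_0\times W_0$ of it which misses $\partial M$, and a smaller one $V_1\times W_1$ with $\overline{V_1}\subseteq V_0$ and $\overline{W_1}\subseteq W_0$. We claim that $\beta_{V_1,W_1}$ has finite rank. Let $\pi_X,\pi_Y$ be the projections of $M$ to the two factors. Choose a subpolyhedron $P$ of the cube $M$ which contains $M\setminus\pi_X^{-1}(V_0)$ and misses $\pi_X^{-1}(\overline{V_1})$, and choose $P'$ in the same way for $W_0,W_1$. Then $\partial M\subseteq P\cup P'$. Pulling back by $\pi_X$ and $\pi_Y$, we see that $\beta_{V_1,W_1}$ factors through the cup product
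$$H^q(M,P)\times H^q(M,P')\to H^{2q}(M,\partial M)=\ZZ_2.$$
These vector spaces are finite-dimensional, which proves the claim.

Among the pairs of open sets $V\subseteq V_1$, $W\subseteq W_1$ for which $V\times W$ meets $M$, choose one for which the rank $r$ of $\beta_{V,W}$ is least. By \eqref{e_support}, $r\geq 1$. It is enough to show that if $(x,y')$ and $(x',y)$ lie in $M\cap(V\times W)$, then so does $(x,y)$.

Let $V'\subseteq V$ and $W'\subseteq W$ be any open neighbourhoods of $x$ and $y$. Since $V'\times W$ meets $M$, the form $\beta_{V',W}$ has rank $r$. So $H^q_c(V')$ maps onto the $r$-dimensional quotient of $H^q_c(V)$ by the left kernel of $\beta_{V,W}$. Likewise, $H^q_c(W')$ maps onto the quotient of $H^q_c(W)$ by the right kernel. Therefore $\beta_{V',W'}$ has rank $r$, and $V'\times W'$ meets $M$. As $M$ is closed, $(x,y)\in M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_lower}]
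After a rotation, $\Omega$ contains the last coordinate vector. The segments with nearby directions all cross a common horizontal slab. So there are a closed cube $D\subseteq\RR^{d-1}$ centred at $0$, a non-degenerate interval $J$ and a map $a:D\to\RR^{d-1}$ such that
\begin{equation}\label{e_lines}
\ell_u(t):=(a(u)+tu,\,t)\in K\qquad\text{for all }u\in D,\ t\in J.
\end{equation}
Take disjoint non-degenerate closed intervals $J_1,J_2\subseteq J$, and let $X$ and $Y$ be the sets of points $\ell_u(t)$ with $t\in J_1$ and $t\in J_2$, respectively. The map
$$(u,s,t)\mapsto(\ell_u(s),\ell_u(t))$$
is injective on $D\times J_1\times J_2$, so its image $M\subseteq X\times Y$ is a cube of dimension $d+1$. Writing $q=\dim K$, we get $2q\geq d+1$.

Suppose for a contradiction that $2q=d+1$, and apply Lemma~\ref{l_product}. There are non-empty open sets $D'\subseteq D$, $J_1'\subseteq J_1$ and $J_2'\subseteq J_2$ whose product is mapped into $V\times W$. Then $\ell_u(J_1')\subseteq A$ and $\ell_u(J_2')\subseteq A'$ for every $u\in D'$. Moreover, since $A\times A'\subseteq M$, every line joining $A$ to $A'$ is one of the lines $\ell_u$. We will find two distinct parallel lines of this kind, which is impossible.

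Fix $u_0\in D'$ and $s\in J_1'$. Take $u_1\neq u_0$ close to $u_0$, and $t\in J_2'$ with $\ell_{u_1}(t)\neq\ell_{u_0}(t)$. The line through $\ell_{u_0}(s)$ and $\ell_{u_1}(t)$ is some $\ell_{u_2}$, and $u_2\in D'$ if $u_1$ is close enough to $u_0$. There is a horizontal vector $e\neq 0$ such that
$$\ell_{u_2}(\tau)=\ell_{u_0}(\tau)+(\tau-s)e\qquad\text{for all }\tau.$$
Similarly, for $s'\neq s$ close to $s$, the line through $\ell_{u_2}(s')$ and $\ell_{u_0}(t)$ is $\ell_{u_3}$ for some $u_3\in D'$, and
$$\ell_{u_3}(\tau)=\ell_{u_0}(\tau)+\mu(\tau-t)e$$
for some $\mu\neq 0$. For small $\lambda\neq 0$, the points $\ell_{u_2}(s+\lambda)\in A$ and $\ell_{u_3}(t+\lambda/\mu)\in A'$ both lie on the line $\ell_{u_0}+\lambda e$. This line is parallel to $\ell_{u_0}$ and different from it, giving the contradiction. Hence $2q\geq d+2$.
\end{proof}

\section{Straightening curves in $\RR^d$}\label{s_upper}

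\subsection{Outline and preliminary lemmas}

Theorem~\ref{t_straighten} is trivial if $q\geq d$. Until its proof is complete, we assume that $(d+2)/2\leq q\leq d-1$ and put $j=d-q-1$. Then
\begin{equation}\label{e_numbers}
q\geq 3,\qquad 2j+3\leq d-1,\qquad 2q-4\geq d-2.
\end{equation}

We will bound the dimension of $K(\psi)$ by making it avoid the $j$-skeleta of finer and finer grids. One step of this process is the following proposition.

\begin{proposition}\label{p_step}
Let $\xi:E\to\RR^d$ be a map with $\dim K(\xi)\leq q$, let $\Sigma\subseteq\RR^d$ be a compact polyhedron of dimension at most $j$, and let $\epsilon>0$. Then there is some $\eta>0$ with the following property. For every compact polyhedron $\Sigma'\subseteq\RR^d$ of dimension at most $j$, there is a map $\psi:\PP\to\RR^d$ such that
\begin{enumerate}
\item $\dist(\psi(v),H_v(\xi))<\epsilon$ for all $v$;
\item $\dist(K(\psi),\Sigma)\geq\eta$;
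\item $K(\psi)$ misses a translate of $\Sigma'$ by a vector of length at most $1$.
\end{enumerate}
\end{proposition}

It is essential that $\eta$ does not depend on $\Sigma'$. Taking $\Sigma'$ very fine will make all later steps much smaller than $\eta$, so that the limit still avoids $\Sigma$.

The plan of the proof is as follows. In direction $v$, the midpoint $\psi(v)$ has to avoid a set $Y_v$ of forbidden positions. In other words, we want a \emph{constant} map $Y_v\to\RR^d$ with no fixed point. In Lemma~\ref{l_glue} we use $\xi$ to build maps $Y_v\to\RR^d$ which have no fixed point and vary continuously with $v$, but need not be constant. Lemma~\ref{l_constant} shows that, for each $v$, the space of ways of deforming such a map into a constant one is $(d-2)$-connected. Since $\dim\PP=d-1$, this is just enough to choose the deformations continuously.

We first record three standard lemmas, none of which needs \eqref{e_numbers}. For $r>0$, let $\Gamma_q(r)$ be the set of points of $\RR^d$ with at least $q+1$ coordinates in $r\ZZ$. It is the $(d-q-1)$-skeleton of a cubical grid.

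\begin{lemma}\label{l_grid}
If a compact set $K\subseteq\RR^d$ misses a translate of $\Gamma_q(r)$, then there is a map $\kappa$ from $K$ to a $q$-dimensional polyhedron in $\RR^d$ with $|\kappa(x)-x|\leq r\sqrt d/2$ for all $x$. If this happens for arbitrarily small $r$, then $\dim K\leq q$.
\end{lemma}

\begin{proof}
We may assume that $K$ misses $\Gamma_q(r)$ itself. For some $\delta\in(0,r/2)$, each point of $K$ has at most $q$ coordinates within $\delta$ of $r\ZZ$. In each coordinate, apply the map which collapses every interval $[kr+\delta,(k+1)r-\delta]$ to its midpoint and is affine on the gaps. The resulting points have at most $q$ coordinates outside $r(\ZZ+1/2)$.
\end{proof}

\begin{lemma}\label{l_zeros}
Let $Z$ be a compact metric space, and let $A\subseteq Z$ be closed with $\dim(Z\setminus A)<k$. Every map $g:Z\to\RR^k$ with no zero on $A$ is a uniform limit of maps which agree with $g$ on $A$ and have no zero on $Z$.
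\end{lemma}

\begin{proof}
For small $\delta>0$, the set $\{|g|\leq\delta\}$ misses $A$, so it has dimension at most $k-1$. By \cite[Theorem VI 4]{hw}, the restriction of $g$ to $\{|g|=\delta\}$ extends to a map from $\{|g|\leq\delta\}$ to the sphere of radius $\delta$. Replace $g$ on $\{|g|\leq\delta\}$ by this extension.
\end{proof}

The next lemma is a selection theorem of a well-known type; compare Uspenskij \cite{uspenskij}. For a subset $\UU$ of a product $P\times\mathcal X$, we write $\UU(v)$ for its fibre over $v\in P$.

\begin{lemma}\label{l_select}
Let $P$ be a compact metric space of dimension at most $m$, let $\mathcal X$ be a normed space, and let $\UU_0\subseteq\dots\subseteq\UU_m$ be open subsets of $P\times\mathcal X$. Suppose that, for each $v\in P$, the set $\UU_0(v)$ is non-empty and every map $\Sph^i\to\UU_i(v)$ is null-homotopic in $\UU_{i+1}(v)$ for $0\leq i<m$. Then $\UU_m$ contains the graph of a map $P\to\mathcal X$.
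\end{lemma}

\begin{proof}
We construct finite families $\CC_i$ of non-empty closed sets whose interiors cover $P$, and maps $h_i$ from the $i$-skeleton of the nerve of $\CC_i$ to $\mathcal X$. Writing $\sigma_i(v)$ for the simplex spanned by the members of $\CC_i$ that contain $v$, we require that $h_i$ send the $i$-skeleton of $\sigma_i(v)$ into $\UU_i(v)$. For $i=0$ this is possible by compactness.

Given $\CC_i$ and $h_i$, for each $v$ extend $h_i$ from the $i$-skeleton of $\sigma_i(v)$ to a map $h^v$ of its $(i+1)$-skeleton into $\UU_{i+1}(v)$. Choose an open neighbourhood $G_v$ of $v$ which meets only those members of $\CC_i$ that contain $v$, and which satisfies $G_v\times\operatorname{Im}h^v\subseteq\UU_{i+1}$. Take $\CC_{i+1}$ so fine that it refines $\CC_i$ and that, for every simplex $\tau$ of its nerve, all members of $\tau$ lie in a single set $G_{v(\tau)}$. Let $\lambda$ be a simplicial map of nerves induced by the refinement. Then $\lambda(\tau)\subseteq\sigma_i(v(\tau))$, and we put $h_{i+1}=h^{v(\tau)}\circ\lambda$ on $\tau$ whenever $\dim\tau\leq i+1$. These definitions are consistent, since they all equal $h_i\circ\lambda$ on the $i$-skeleton.

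As $\dim P\leq m$, there is a partition of unity subordinate to the interiors of the members of $\CC_m$ with at most $m+1$ non-zero terms at each point. It sends each $v$ into the $m$-skeleton of $\sigma_m(v)$. Composing with $h_m$ gives the required map.
\end{proof}

\subsection{The two key lemmas}

For an open convex set $B\subseteq\RR^d$ and a compact set $Y\subseteq\RR^d$, let
$$\FF(B,Y)=\{f:Y\to\RR^d:\ f(p)\neq p\text{ for all }p\in Y,\text{ and }f(Y\setminus B)\subseteq B\},$$
with the uniform topology. Regarding points as constant maps gives a map $\iota_Y:B\setminus Y\to\FF(B,Y)$. Recall that a map is \emph{$k$-connected} if it induces bijections on $\pi_i$ for $i<k$ and a surjection on $\pi_k$. Equivalently, its homotopy fibres are $(k-1)$-connected.

Suppose that $B$ is the interior of a $d$-dimensional convex polytope and $X\subseteq\RR^d$ is a compact polyhedron. Triangulate $\RR^d$ so that $\RR^d\setminus B$ is a subcomplex and $X$ is a full subcomplex. Let $\lambda$ be affine on each simplex, equal to $1$ on the vertices of $X$, and equal to $0$ on the other vertices. We call the sets $\{\lambda\geq 1-\delta\}$, where $0<\delta<1$, \emph{$B$-regular neighbourhoods} of $X$. They are compact polyhedra, and they shrink to $X$ as $\delta\to0$.

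Our first key lemma is a relative form of Spanier--Whitehead duality in the metastable range. The same principle underlies the disjunction theorems of Hatcher and Quinn \cite{hq} and of Klein and Williams \cite{kw}.

\begin{lemma}\label{l_constant}
Let $B$ be the interior of a $d$-dimensional convex polytope, and let $X,X'\subseteq\RR^d$ be compact polyhedra of dimension at most $d-q$. Let $N$ be a $B$-regular neighbourhood of $X$, and let $Y=N\cup X'$. Then $\iota_Y$ is $(2q-3)$-connected.
\end{lemma}

\begin{proof}
Call a compact polyhedron $Y'$ \emph{tame} if $B\setminus Y'$ is $(q-2)$-connected and $\iota_{Y'}$ is $(2q-3)$-connected. If $Y'$ misses $B$ then it is tame, since both $B$ and $\FF(B,Y')$ are convex and non-empty.

Suppose that $Y'\subseteq Y''$ are compact polyhedra with $Y''\setminus Y'\subseteq B$. Passing from $f$ to the map $p\mapsto p-f(p)$ shows that the restriction $\FF(B,Y'')\to\FF(B,Y')$ is a pullback of the restriction
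\begin{equation}\label{e_fibration}
\Map(Y'',\RR^d\setminus\{0\})\to\Map(Y',\RR^d\setminus\{0\}).
\end{equation}
In particular, it is a fibration.

\medskip\noindent\textbf{Claim.} If, in addition, $Y'$ is tame and $\dim(Y''\setminus Y')\leq d-q$, then $Y''$ is tame.

\medskip\noindent\textbf{Proof of Claim.} Adding simplices one at a time, we may assume that $Y''\setminus Y'$ is the relative interior of an $i$-simplex $\sigma$ with $\partial\sigma\subseteq Y'$. Its codimension is $k=d-i\geq q$. Put $U'=B\setminus Y'$ and $U''=B\setminus Y''$. Then $U''$ is obtained from $U'$ by removing a contractible submanifold of codimension $k$ which is closed in $U'$. So $U''$ is $(q-2)$-connected by general position. Moreover, $U'$ is obtained from $U''$, up to homotopy, by attaching a small $k$-disc $D$ normal to $\sigma$ at its barycentre $o$.

Let $G$ and $G'$ be the homotopy fibres over $o$ of $U''\to U'$ and of $\FF(B,Y'')\to\FF(B,Y')$. The radii of $D$ and the maps $\iota$ give maps
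$$\Sph^{k-1}=\partial D\longrightarrow G\longrightarrow G'.$$
The pair $(D,\partial D)$ is $(k-1)$-connected and the pair $(U'',\partial D)$ is $(q-2)$-connected. By homotopy excision \cite[Theorem 4.23]{hatcher}, the map $\pi_{n+1}(D,\partial D)\to\pi_{n+1}(U',U'')$ is onto for $n+1\leq k+q-3$. Hence $\pi_n(\partial D)\to\pi_n(G)$ is onto for $n\leq 2q-4$.

By \eqref{e_fibration}, $G'$ is homotopy equivalent to the space of maps from the $i$-disc $(\sigma\times\{1\})\cup(\partial\sigma\times[0,1])$ to $\RR^d\setminus\{0\}$ which equal $p-o$ on the boundary $\partial\sigma\times\{0\}$. The point $o+u\in\partial D$ is sent to the map $(p,s)\mapsto p-o-su$. After radial projection, this parametrizes the $i$-dimensional hemisphere with pole $-u$ and equator parallel to $\sigma$. So the composite $\partial D\to G'$ is, up to sign, the suspension map $\Sph^{k-1}\to\Omega^i\Sph^{d-1}$. By the Freudenthal theorem \cite[Corollary 4.24]{hatcher}, it is $(2k-3)$-connected.

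It follows that $\pi_n(G)\to\pi_n(G')$ is onto for $n\leq 2q-3$ and injective for $n\leq 2q-4$. Thus both the map of fibres $G\to G'$ and the map $\iota_{Y'}$ of the (connected) bases are $(2q-3)$-connected. Therefore so is $\iota_{Y''}$, proving the claim.
\medskip

Now consider the polyhedra
$$Y_0=Y\setminus B,\qquad Y_1=Y_0\cup X,\qquad Y_2=Y_0\cup N.$$
We know that $Y_0$ is tame, and the claim takes us from $Y_0$ to $Y_1$ and from $Y_2$ to $Y$. It remains to pass from $Y_1$ to $Y_2$.

Each point with $0<\lambda<1$ lies on a unique segment in its simplex joining $\{\lambda=0\}$ to $X$, and the interior of this segment stays in one open simplex. Sliding along these segments away from $X$, so that $\lambda$ is multiplied by $1-\delta$, shows that the inclusion $B\setminus Y_2\to B\setminus Y_1$ is a homotopy equivalence. Sliding towards $X$ gives deformation retractions of $N$ onto $X$ and of $N\setminus B$ onto $X\setminus B$. So the inclusion of $N\cap Y_1=X\cup(N\setminus B)$ in $N$ is a homotopy equivalence, and hence so is the inclusion $Y_1\to Y_2$. By \eqref{e_fibration}, the restriction $\FF(B,Y_2)\to\FF(B,Y_1)$ is a weak equivalence. Thus $Y_2$ is tame.
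\end{proof}

For the second key lemma we need some more notation. We call a pair $(v,p)\in\PP\times\RR^d$ a \emph{needle}, and identify it with the segment $p+S_v$. For a compact set $Y\subseteq\RR^d$, let $O(Y)$ be the compact set of needles meeting $Y$. Its fibre over $v$ is $Y+S_v$. Given $\Sigma$ as in Proposition~\ref{p_step} and $\eta\geq 0$, let $O_\eta$ be the set of needles at distance at most $\eta$ from $\Sigma$. Let $\Delta(\Sigma)\subseteq O_0$ be the closure of the set of needles containing at least two points of $\Sigma$.

We regard $\PP$ as the algebraic set of orthogonal projections of rank one, so all these sets are semialgebraic. The dimension of a semialgebraic set equals its Hausdorff dimension, and does not increase on taking closures or semialgebraic images \cite[Chapter 2]{bcr}. A needle through two distinct points is determined by those points and one further real parameter. Hence
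\begin{equation}\label{e_double}
\dim\Delta(\Sigma)\leq 2j+1.
\end{equation}

Fix $\xi$ and write $H_v=H_v(\xi)$. These compact convex sets vary continuously in the Hausdorff metric. Let $B_v^\epsilon=\{p:\dist(p,H_v)<\epsilon\}$. Suppose that $Z$ is a compact metric space equipped with a map $z\mapsto(v(z),p(z))$ to the space of needles. We call a map $f:Z\to\RR^d$ \emph{$\epsilon$-good} if
$$f(z)\in B^\epsilon_{v(z)}\setminus\{p(z)\}\qquad\text{for all }z\in Z.$$

Good maps have the homotopy extension property: if $f_0$ is $\epsilon$-good on $Z$, and its restriction to a closed set $A$ is homotopic to $f_1$ through $\epsilon$-good maps, then $f_1$ has an $\epsilon$-good extension to $Z$. Indeed, extend $f_0$ and the homotopy to a map $h:Z\times[0,1]\to\RR^d$ by Tietze's theorem. Goodness is an open condition, so it holds on $A'\times[0,1]$ for some neighbourhood $A'$ of $A$. We can then take $h(z,\varphi(z))$, where $\varphi:Z\to[0,1]$ equals $1$ on $A$ and $0$ outside $A'$.

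\begin{lemma}\label{l_glue}
Suppose that $K(\xi)\cap\Sigma=\emptyset$, and that
\begin{equation}\label{e_generic}
p\notin[\xi(v,0),\xi(v,w)]\qquad\text{for all }w\in S_v
\end{equation}
whenever $(v,p)\in\Delta(\Sigma)$. Then for every $\epsilon>0$ there is some $\eta>0$ such that, for every compact polyhedron $\Sigma'$ of dimension at most $j$ which misses $K(\xi)$, there is a $2\epsilon$-good map on $O_\eta\cup O(\Sigma')$.
\end{lemma}

The idea is that if the point $p+w$ of a needle lies in $\Sigma\cup\Sigma'$, then $\xi(v,w)\neq p$. So we would like to send $(v,p)$ to $\xi(v,w)$. We have to reconcile the different values arising when a needle meets the obstacles more than once, and to do so with $\eta$ independent of $\Sigma'$.

\begin{proof}
Write $\Delta=\Delta(\Sigma)$. The first two steps do not involve $\Sigma'$.

\medskip\noindent\textbf{Step 1: needles close to $\Sigma$.}
A needle $(v,p)\in O_0\setminus\Delta$ meets $\Sigma$ in a single point $p+\omega(v,p)$, and $\omega$ is continuous by compactness. The needles satisfying \eqref{e_generic} form an open set containing $\Delta$. Let $\chi$ be a map to $[0,1]$ which vanishes outside this set and equals $1$ near $\Delta$. On $O_0$, define
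$$f(v,p)=\chi(v,p)\,\xi(v,0)+(1-\chi(v,p))\,\xi(v,\omega(v,p))\in H_v.$$
For $(v,p)\in O_0$ and $w\in S_v$ we have
\begin{equation}\label{e_linear}
p\notin[f(v,p),\xi(v,w)]\qquad\text{if }(v,p)\in\Delta\text{ or }p+w\in\Sigma.
\end{equation}
Indeed, in these cases the segment is contained in $[\xi(v,0),\xi(v,w)]$, which settles the case $\chi(v,p)>0$. If $\chi(v,p)=0$, then $p+w\in\Sigma$ and the segment is the single point $\xi(v,w)$. This differs from $p$ because $K(\xi)$ misses $\Sigma$.

Extend $f$ to all needles so that $f(v,p)\in H_v$, using Tietze's theorem followed by the nearest-point projection to $H_v$. By \eqref{e_linear}, $f(v,p)\neq p$ on $O_0$. So $f$ is $\epsilon$-good on $O_{\eta'}$ for some $\eta'>0$.

\medskip\noindent\textbf{Step 2: tilting needles towards $\Sigma$.}
A \emph{marked needle} is a triple $z=(v,p,w)$ with $w\in S_v$, and its \emph{mark} is $y(z)=p+w$. We view $f$ and $\xi$ as functions of $z$. Let $W_\eta$ be the compact set of marked needles with $(v,p)\in O_\eta$, and let
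$$Z=\{z\in W_{\eta'}:p\in[f(z),\xi(z)]\}$$
be the compact set on which we cannot interpolate linearly between $f$ and $\xi$.

By \eqref{e_linear}, $Z\cap W_0$ has an open neighbourhood $U$ with compact closure such that $(v,p)\notin\Delta$ and $y(z)\notin\Sigma$ on $\overline U$. Choose a map $\beta$ to $[0,1]$ which is supported in $U$ and equals $1$ on an open neighbourhood $U'$ of $Z\cap W_0$. For $z\in\overline U\cap W_0$, let $x(z)=p+\omega(v,p)\in\Sigma$. Since $\Sigma$ is a neighbourhood retract, $x$ extends to a map into $\Sigma$ from a neighbourhood of $\overline U\cap W_0$ in $\overline U$. This neighbourhood contains $\overline U\cap W_\eta$ for all small $\eta$.

We have $x(z)\neq y(z)$, so the angle $\theta(z)$ between $v$ and the line spanned by $x(z)-y(z)$ is defined. It vanishes on $\overline U\cap W_0$, so it is uniformly small on $\overline U\cap W_\eta$ when $\eta$ is small. For $z\in U\cap W_\eta$ and $s\in[0,1]$, let $r_s(z)$ be obtained by rotating $z$ about its mark through the angle $s\beta(z)\theta(z)$, towards the line through $y(z)$ and $x(z)$. On $W_\eta\setminus U$ let $r_s(z)=z$. This is a continuous deformation which preserves marks and fixes $W_0$ pointwise. By compactness, we can fix $\eta\in(0,\eta')$ so small that the following hold.
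\begin{enumerate}
\item[(a)] $r_s(W_\eta)\subseteq W_{\eta'}$ for all $s$.
\item[(b)] $r_1(W_\eta\setminus U')$ misses $Z$.
\item[(c)] On $W_\eta$, each $r_s$ changes both $p$ and $H_v$ by less than $\epsilon/2$.
\end{enumerate}
By (c), if $g$ is $\epsilon$-good then, wherever it is defined, the map
$$(r_s^*g)(z)=g(r_s(z))-p(r_s(z))+p(z)$$
is $2\epsilon$-good.

\medskip\noindent\textbf{Step 3: needles which meet $\Sigma'$ and are close to $\Sigma$.}
Now let $\Sigma'$ be given, and let $T$ be the compact set of marked needles whose mark lies in $\Sigma'$. As $K(\xi)$ misses $\Sigma'$, the map $\xi$ is $\epsilon$-good on $T$. Consider
$$T_1=r_1(T\cap W_\eta)\subseteq T\cap W_{\eta'},\qquad T_2=r_1\big((T\cap W_\eta)\setminus U'\big).$$
Every marked needle in $T_1\setminus T_2$ lies on a line joining its mark, which is in $\Sigma'$, to a different point of $\Sigma$. As in \eqref{e_double}, this gives $\dim(T_1\setminus T_2)\leq 2j+1$.

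The linear homotopy between $\xi$ and $f$ on $T_1\times[0,1]$ takes values in $H_v$. It differs from $p$ on $T_1\times\{0,1\}$, and also on $T_2\times[0,1]$ by (b). The rest of its domain has dimension at most $2j+2<d$. Applying Lemma~\ref{l_zeros} to the difference between this homotopy and $p$, we find that $\xi$ and $f$ are homotopic on $T_1$ through $\epsilon$-good maps. Hence, on $T\cap W_\eta$, there are homotopies through $2\epsilon$-good maps
$$\xi=r_0^*\xi\simeq r_1^*\xi\simeq r_1^*f\simeq r_0^*f=f.$$
By homotopy extension, there is a $2\epsilon$-good map $g$ on $T$ which equals $f$ on $T\cap W_\eta$.

\medskip\noindent\textbf{Step 4: needles which meet $\Sigma'$ twice.}
Let $\Delta'=\Delta(\Sigma')$, so that $\dim\Delta'\leq 2j+1$. By Lemma~\ref{l_zeros}, there is an $\epsilon$-good map $f'$ on $O_\eta\cup\Delta'$ which equals $f$ on $O_\eta$. Let $T'$ be the set of $z\in T$ with $(v,p)\in O_\eta\cup\Delta'$. The linear homotopy between $g$ and $f'$ on $T'\times[0,1]$ takes values in $B_v^{2\epsilon}$, and it is stationary on $T\cap W_\eta$. Also, $(T'\setminus W_\eta)\times[0,1]$ has dimension at most $2j+3$, which is less than $d$ by \eqref{e_numbers}. So, by Lemma~\ref{l_zeros} again, $g$ and $f'$ are homotopic on $T'$ through $2\epsilon$-good maps.

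Homotopy extension now gives a $2\epsilon$-good map $g'$ on $T$ which equals $f'$ on $T'$. Forgetting the mark is a quotient map $T\to O(\Sigma')$, and it is injective over the complement of $\Delta'$. Hence $g'$ descends to $O(\Sigma')$. Together with $f'$, it gives the required map on $O_\eta\cup O(\Sigma')$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{p_step}]
It is enough to obtain the first conclusion with $(d+3)\epsilon$ in place of $\epsilon$.

We start by moving $\xi$ by less than $\epsilon$. Cover $K(\xi)$ by finitely many small relatively open sets, with no point in more than $q+1$ of them, and pick a point $x_i$ in each. Take a Lipschitz partition of unity $(\varphi_i)$ on $E$ subordinate to their preimages under $(v,w)\mapsto\xi(v,w)+w$, and replace $\xi(v,w)$ by $\sum_i\varphi_i(v,w)x_i-w$. Now $\xi$ is Lipschitz and $K(\xi)$ lies in a $q$-dimensional polyhedron. As $q+j<d$, almost every translate of this polyhedron misses $\Sigma$. Also, the set
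$$\{p-(1-s)\xi(v,0)-s\xi(v,w):(v,p)\in\Delta(\Sigma),\ w\in S_v,\ s\in[0,1]\}$$
has Hausdorff dimension at most $2j+3<d$. So, after adding a suitable small constant vector to $\xi$, the hypotheses of Lemma~\ref{l_glue} hold. From now on $H_v$ and $B_v^\epsilon$ refer to the new $\xi$. Let $\eta_0$ be the number given by that lemma.

Put $\epsilon_i=(i+2)\epsilon$. We choose $\eta_0>\eta_1>\dots>\eta_d>0$ with the following property. For every $v\in\PP$ and $i<d$, there are an open convex polytope $B$, and a $B$-regular neighbourhood $N$ of a compact polyhedron of dimension at most $d-q$, such that
\begin{equation}\label{e_sandwich}
B_v^{\epsilon_i}\subseteq B\subseteq B_v^{\epsilon_{i+1}}\qquad\text{and}\qquad O_{\eta_{i+1}}(v)\subseteq N\subseteq O_{\eta_i}(v).
\end{equation}
To do this, suppose that $\eta_i$ is given, and fix $v_0\in\PP$. Choose $B$ containing the closure of $B_{v_0}^{\epsilon_i}$, with $\overline B\subseteq B_{v_0}^{\epsilon_{i+1}}$. The polyhedron $\Sigma+S_{v_0}$ has dimension at most $j+1=d-q$, and it has a $B$-regular neighbourhood $N\subseteq O_{\eta_i/2}(v_0)$. Then \eqref{e_sandwich} holds for all $v$ near $v_0$ and all small $\eta_{i+1}$. By compactness of $\PP$, one value of $\eta_{i+1}$ works everywhere. We claim that $\eta=\eta_d$ is as required.

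Given $\Sigma'$, translate it slightly so that it misses $K(\xi)$; this is again possible because $q+j<d$. Let $F$ be a $2\epsilon$-good map on $O_{\eta_0}\cup O(\Sigma')$, extended continuously to all needles. Put
$$Y_i(v)=O_{\eta_i}(v)\cup(\Sigma'+S_v),$$
and take a closed cube $Q$ containing all these sets. Let $\mathcal H$ be the Banach space of maps $h:Q\times[0,1]\to\RR^d$ vanishing on $Q\times\{0,1\}$.

For an open convex set $B$ and a compact set $Y\subseteq Q$, let $\UU(v;B,Y)$ be the set of pairs $(b,h)\in B\times\mathcal H$ such that the map
\begin{equation}\label{e_path}
p\mapsto(1-s)b+sF(v,p)+h(p,s)\qquad(p\in Y)
\end{equation}
belongs to $\FF(B,Y)$ for every $s\in[0,1]$. This set increases when $B$ increases or $Y$ decreases. Let $\UU_i\subseteq\PP\times(\RR^d\times\mathcal H)$ be the set with fibres
$$\UU_i(v)=\UU(v;B_v^{\epsilon_i},Y_i(v)).$$
It is open, since $\{(v,p):p\in B_v^{\epsilon_i}\}$ is open and $\{(v,p):p\in Y_i(v)\}$ is compact.

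Fix $v$ and $i<d$, take $B$ and $N$ as in \eqref{e_sandwich}, and let $Y=N\cup(\Sigma'+S_v)$. Then
$$\UU_i(v)\subseteq\UU(v;B,Y)\subseteq\UU_{i+1}(v).$$
As $F$ is $2\epsilon$-good, $F(v,\cdot)|_Y\in\FF(B,Y)$. Formula \eqref{e_path} therefore maps $\UU(v;B,Y)$ to the homotopy fibre of $\iota_Y$ over this point. This map is a homotopy equivalence. Indeed, it only forgets the values of $h$ outside $Y\times[0,1]$, and a bounded linear extension operator from $Y$ to $Q$ identifies $\UU(v;B,Y)$ with the product of the homotopy fibre and a normed space. By Lemma~\ref{l_constant}, $\UU(v;B,Y)$ is $(2q-4)$-connected. So, by \eqref{e_numbers}, it is non-empty and $(d-2)$-connected.

Hence Lemma~\ref{l_select}, with $m=d-1$, applies to the sets $\UU_1\subseteq\dots\subseteq\UU_d$. We obtain a map $v\mapsto(\psi(v),h_v)\in\UU_d(v)$. Then $\psi(v)\in B_v^{(d+2)\epsilon}$, and taking $s=0$ in \eqref{e_path} shows that $\psi(v)\notin Y_d(v)$. This means that the segment $\psi(v)+S_v$ misses $\Sigma'$ and has distance greater than $\eta$ from $\Sigma$.
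\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_straighten}]
Fix a closed cube containing every point within $1+\epsilon$ of any of the sets $H_v(\xi)+S_v$, and let $\Gamma(r)$ be its intersection with $\Gamma_q(r)$. Put $\xi_0=\xi$ and $r_0=\epsilon/(4d)$.

For $k\geq 1$, apply Proposition~\ref{p_step} to the map $\xi_{k-1}$, the polyhedron $\Sigma=\Gamma(1/k)$ and the tolerance $r_{k-1}$, obtaining a number $\eta_k>0$. Choose $0<r_k\leq r_{k-1}/2$ with $2dr_k<\eta_k$, and let $\psi_k$ be the map given by the proposition for $\Sigma'=\Gamma(r_k)$. As long as $\dist(\psi_k(v),H_v(\xi))<\epsilon$ for all $v$, the set $K(\psi_k)$ misses a translate of the whole of $\Gamma_q(r_k)$. So Lemma~\ref{l_grid} gives a map $\kappa_k$ on $K(\psi_k)$, and we define
$$\xi_k(v,w)=\kappa_k(\psi_k(v)+w)-w.$$
Then $\dim K(\xi_k)\leq q$, and $H_v(\xi_k)$ lies within $r_k\sqrt d/2$ of $\psi_k(v)$. It follows that
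$$|\psi_{k+1}(v)-\psi_k(v)|\leq r_k\sqrt d/2+r_k\leq dr_k.$$
Thus every $\psi_k(v)$ is within $r_0+d\sum_{i\geq1}r_i\leq\epsilon/2$ of $H_v(\xi)$, and the construction continues indefinitely.

The maps $\psi_k$ converge uniformly to a map $\psi$ with $\dist(\psi(v),H_v(\xi))\leq\epsilon/2$. Since $|\psi-\psi_k|\leq 2dr_k<\eta_k$, the set $K(\psi)$ misses $\Gamma_q(1/k)$ for every $k$. By Lemma~\ref{l_grid}, $\dim K(\psi)\leq q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main}]
Combine Theorem~\ref{t_lower} with Theorem~\ref{t_straighten} for $\xi(v,w)=-w$ and $q=\lceil(d+2)/2\rceil$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c_convex}]
If $K(\psi)\subseteq C$, we can take $\xi(v,w)=\psi(v)$. Conversely, given $\xi$, we have $H_v(\xi)\subseteq I_v$ because $I_v$ is convex. So $\bigcup_v(H_v(\xi)+S_v)$ is a compact subset of the open set $C$, and Theorem~\ref{t_straighten} with a small $\epsilon$ gives $K(\psi)\subseteq C$. For $\xi(v,w)=-w$, this compact set is the closed unit ball.

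Finally, suppose that $K(\psi)$ lies in the closed ball of radius $R<1$ about $0$, and regard $\psi$ as an even map on $\Sph^{d-1}$. If a point $x$ with $|x|<1-R$ were not in $K(\psi)$, then $g_s(u)=\psi(u)+su-x$, for $0\leq s\leq 1/2$, would be a homotopy of maps $\Sph^{d-1}\to\RR^d\setminus\{0\}$. The map $g_0$ is even, so it has even degree. But
$$\langle g_{1/2}(u),u\rangle=1+\langle\psi(u)-u/2,u\rangle-\langle x,u\rangle\geq 1-R-|x|>0,$$
so $g_{1/2}$ has degree $1$. This contradiction shows that $K(\psi)$ contains a ball.
\end{proof}

\section{Moving segments and H\"older selections}\label{s_other}

Both proofs in this section use the following observation. Let $K$ be compact, let $Q$ be a $k$-dimensional box, and let $\Phi:Q\to K$ and $\pi:K\to\RR^k$ be maps. If $\pi\circ\Phi$ has non-zero degree at a point $y\notin\pi(\Phi(\partial Q))$, then $\dim K\geq k$. Otherwise, Lemma~\ref{l_zeros} would let us approximate $\pi$ by maps omitting $y$.

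\begin{proof}[Proof of Proposition~\ref{p_moving}]
For the lower bound, choose coordinates and a short time interval $[s_0,s_1]$ during which the segment always contains the points $(a(s)+tu(s),t)$, $t\in J$, as in \eqref{e_lines}, and for which the first coordinates of $u(s_0)$ and $u(s_1)$ differ. For some $t$ in the interior of $J$, the first coordinate of $a(s)+tu(s)$ takes different values at $s_0$ and $s_1$. So the observation applies with $k=2$, where $\pi$ is the projection to the first and last coordinates.

For the upper bound we may assume that $d\geq 3$. Fix a surjective map $\gamma:[0,1]\to\PP$, and for a map $\psi:[0,1]\to\RR^d$ consider the set swept out by the segments $\psi(s)+S_{\gamma(s)}$. The maps $\psi$ for which this set misses $\Gamma_2(1/k)$ form an open set. They also form a dense set. Indeed, $\Gamma_2(1/k)+S_{\gamma(s)}$ is a polyhedron of dimension at most $d-2$, so the open set
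$$\{(s,p):|p-\psi(s)|<\epsilon,\ p\notin\Gamma_2(1/k)+S_{\gamma(s)}\}$$
has non-empty connected fibres, and Lemma~\ref{l_select} applies with $m=1$. By the Baire category theorem some $\psi$ works for every $k$, and we conclude by Lemma~\ref{l_grid}.
\end{proof}

For Proposition~\ref{p_holder} we combine the winding number approach of Fu and Gan \cite{fugan} with the integrability of the degree of H\"older maps, which is due to Z\"ust \cite{zust} and Olbermann \cite{olbermann}. We include the short argument needed.

\begin{proof}[Proof of Proposition~\ref{p_holder}]
We may assume that $\alpha<1$. The map $a$ in \eqref{e_lines} is $\alpha$-H\"older, and we extend it to an $\alpha$-H\"older map on $\RR^{d-1}$. Let $Q$ be the intersection of $D$ with the span of the first $k$ coordinate vectors, and let $f_t:Q\to\RR^k$ consist of the first $k$ coordinates of $a(u)+tu$. Since $(k-1)/\alpha<k$, the set $f_t(\partial Q)$ has measure zero.

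Define $f_t^\delta$ in the same way, with $a$ mollified at scale $\delta\in(0,1)$. Its first derivatives with respect to $u$ and $\delta$ are $O(\delta^{\alpha-1})$. The area formula, applied to the homotopy $(u,\rho)\mapsto f_t^\rho(u)$ on $\partial Q\times[\delta',\delta]$, gives
$$\int_{\RR^k}\big|\deg(f_t^\delta,y)-\deg(f_t^{\delta'},y)\big|\,dy=O\Big(\int_0^\delta\rho^{k(\alpha-1)}\,d\rho\Big).$$
The right-hand side tends to $0$ with $\delta$. So $\deg(f_t^\delta,\cdot)$ converges in $L^1$ to its almost everywhere limit $\deg(f_t,\cdot)$. On the other hand,
$$\int_{\RR^k}\deg(f_t^\delta,y)\,dy=\int_Q\det Df_t^\delta(u)\,du$$
is a polynomial of degree $k$ in $t$ whose leading coefficient is the volume of $Q$. Such polynomials cannot tend to $0$ at $k+1$ different values of $t$. Hence $\deg(f_t,y)\neq 0$ for some $t$ in the interior of $J$ and some $y\notin f_t(\partial Q)$. Then the map $(u,\tau)\mapsto(f_\tau(u),\tau)$ has non-zero degree at $(y,t)$. It factors through a compact subset of $K$, so $\dim K\geq k+1$.
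\end{proof}

\section{Concluding remarks}\label{s_final}

Our construction gives no modulus of continuity. By Proposition~\ref{p_holder}, a selection whose union has dimension $q<d$ cannot be H\"older continuous with exponent greater than $1-1/q$. We do not know whether this is the only restriction.

\begin{question}
Let $(d+2)/2\leq q\leq d-1$ and $\alpha<1-1/q$. Is there an $\alpha$-H\"older map $\psi:\PP\to\RR^d$ with $\dim K(\psi)\leq q$?
\end{question}

Croft's questions were posed for general shapes, and Question~\ref{q_main} makes sense for them too. Our upper bound relies on the space of directions having dimension only $d-1$. For discs of dimension $2\leq k\leq d-2$ the space of directions has dimension $k(d-k)$, which is beyond the range of Lemma~\ref{l_constant}.

\begin{question}
What is the least topological dimension of a subset of $\RR^d$ in which a unit $k$-disc can be selected continuously in all directions?
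\end{question}

\end{document}
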